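\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Connectedness of Isospectral Sets]{Connectedness of Isospectral Sets for \\ Schr\"odinger Operators on the Line}
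\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of all potentials on the real line whose Schr\"odinger operators are bounded from below and have a prescribed discrete spectrum. Nothing is assumed about the behavior of the potentials at infinity.

We prove that the iterated Darboux transforms of any one such potential are dense in this set, and that the set is connected. Both statements hold in $C^\infty(\bbR)$, in $L^2_{\loc}(\bbR)$, and in all integer-order local Sobolev spaces in between. For these classes this answers the question of Gesztesy and Simon whether the isospectral set of the harmonic oscillator is connected. It also describes the closure of that set by means of Wronskians of parabolic cylinder functions. The proof rests on the Blaschke factorization of boundary data maps with energy-dependent boundary conditions.
\end{abstract}

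\maketitle

\section{Introduction}\label{s1}

Consider a real-valued $V\in L^2_{\loc}(\bbR)$ for which $-d^2/dx^2+V$ is bounded from below on $C_0^\infty(\bbR)$. This operator is essentially self-adjoint in $L^2(\bbR)$ (cf.\ \cite{Ha48}). We denote its closure by $H_V$, and the symbol $H_V$ always presupposes semiboundedness. Fix
\begin{equation}
\Sigma=\{\lambda_0<\lambda_1<\cdots\}\subset\bbR,\quad \lambda_n\to\infty,\qquad \Omega=\bbC\backslash[\lambda_0,\infty).
\end{equation}
Let $\cX^s=H^s_{\loc}(\bbR;\bbR)$, $s\in\bbN_0$, and $\cX^\infty=C^\infty(\bbR;\bbR)$ carry their usual Fr\'echet topologies, and introduce
\begin{equation}
\cM^s(\Sigma)=\{V\in\cX^s\,|\,\sigma(H_V)=\Sigma\},\quad
\cN^s(\Sigma)=\{V\in\cX^s\,|\,\sigma(H_V)\subseteq\Sigma\}.
\end{equation}
The isospectral set $\cM^s(\Sigma)$ is the object of this paper.

For $V\in\cN^s(\Sigma)$ and $z\in\Omega$, let $\psi_\pm(z,\cdot)$ be the solutions of $-\psi''+V\psi=z\psi$ that are square integrable near $\pm\infty$, normalized by $\psi_\pm(z,0)=1$. They have no zeros. The isospectral \emph{Darboux transformations} with node $\zeta\in\Omega$ are
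\begin{equation}\label{1.3}
D^\pm_\zeta V=\begin{cases}
V-2\big(\ln\psi_\pm(\zeta,\cdot)\big)'', & \zeta\in(-\infty,\lambda_0),\\[1mm]
V-2\Big(\ln\Big|\displaystyle\int_{\pm\infty}^{\,\cdot}dx\,|\psi_\pm(\zeta,x)|^2\Big|\Big)'', & \zeta\in\bbC\backslash\bbR.
\end{cases}
\end{equation}
The \emph{orbit} $\cO(V)$ consists of all potentials obtained from $V$ by finitely many of these transformations.

Our principal result, Theorem \ref{t6.1}, states that for all $s\in\bbN_0\cup\{\infty\}$ and every $V_0\in\cM^s(\Sigma)$,
\begin{equation}\label{1.4}
\ol{\cO(V_0)}=\cN^s(\Sigma),\quad\text{and $\cM^s(\Sigma)$ is connected.}
\end{equation}
For the harmonic oscillator this becomes explicit (Corollary \ref{c6.2}). One has $\sigma(H_V)\subseteq\{1,3,5,\dots\}$ if and only if $V$ is a limit of potentials
\begin{equation}\label{1.5}
x^2-2\frac{d^2}{dx^2}\ln W\Big(\mathsf D_{(\zeta_1-1)/2}\big(\varepsilon_1 2^{1/2}x\big),\dots,\mathsf D_{(\zeta_n-1)/2}\big(\varepsilon_n 2^{1/2}x\big)\Big).
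\end{equation}
Here $\mathsf D_\nu$ is the parabolic cylinder function, the $\zeta_j\in\bbC\backslash[1,\infty)$ are distinct, $\varepsilon_j=\pm1$, and the set of pairs $(\zeta_j,\varepsilon_j)$ is invariant under complex conjugation.

On a compact interval, isospectral sets are well understood \cite{PT87}. On a half-line, Gesztesy and Simon \cite{GS04} proved that they are arcwise connected, for locally integrable potentials and arbitrary discrete spectra. They singled out the problem on the line, in particular for the harmonic oscillator, as open (see also \cite{Ge07}). Their argument interpolates linearly between two spectral measures. On the line it applies neither to the $2\times2$ Weyl--Titchmarsh matrix, whose determinant has to equal $-1/4$, nor to norming constants, which have no common normalization when the potentials behave differently at infinity. We emphasize that \eqref{1.4} asserts connectedness, not arcwise connectedness, and that potentials which are merely in $L^1_{\loc}(\bbR)$ are not covered.

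Our starting point is the family of boundary data maps of Clark, Gesztesy, and Mitrea \cite{CGM10}. Their diagonal entries are linear fractional transforms
\begin{equation}\label{1.6}
\frac{\cos(\theta')+\sin(\theta')m(z)}{\cos(\theta)+\sin(\theta)m(z)}
\end{equation}
of a Weyl--Titchmarsh function $m$, with possibly complex $\theta,\theta'$. We let $\theta,\theta'$ depend on the energy, so that they describe incoming and outgoing waves. The resulting maps $\Theta_\pm$ for the two half-lines are inner functions of $z^{1/2}$ up to finitely many poles, and the high-energy spectrum depends only on the product $\Theta_+\Theta_-$. Blaschke factors can therefore be moved from $\Theta_-$ to $\Theta_+$.

In Section \ref{s2} we express convergence of potentials on a half-line in terms of Weyl--Titchmarsh functions. Section \ref{s3} shows that $\cO(V)$ is arcwise connected and extends \eqref{1.3} to limits of Weyl--Titchmarsh functions.

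Theorem \ref{t4.1} in Section \ref{s4} is the central step. Moving all but finitely many Blaschke factors is a limit of Darboux transformations. It barely changes $V$ on compact subsets of the right half-line, and it replaces the whole left half-line by a boundary condition that is rational in $z$.

Section \ref{s5} shows that limits of Darboux transformations lead from a half-line spectral measure supported on $\Sigma$ to any other one. These results are combined in Section \ref{s6}, and Section \ref{s7} describes what remains open.

Earlier descriptions of isospectral sets on the line concern fixed classes of perturbations of a reference potential; see McKean and Trubowitz \cite{MT82}, Levitan \cite{Le88}, and Chelkak, Kargaev, and Korotyaev \cite{CKK04}. For deformation and uniqueness results with general discrete spectra we refer to \cite{ET13}, \cite{GST96}. The transformations \eqref{1.3} are classical \cite{Cr55}, \cite{De78}, \cite{GT96}; for nonreal nodes see \cite{AICD95}, and for their action on Weyl--Titchmarsh functions see \cite{Ko18}. Their use in removing rational boundary conditions goes back to \cite{BBW02} (see also \cite{Gu20}). Products of the inner functions attached to two adjacent intervals were used for uniqueness problems by Makarov and Poltoratski \cite{MP05}. The factorization in Section \ref{s4} is an instance of the dressing method (cf.\ \cite{SW85}), and Section \ref{s5} borrows the interpolation of measures from \cite{GS04}.

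We use the following notation. The open upper half-plane is $\bbC_+$, and a Herglotz function is an analytic map $\bbC_+\to\bbC_+$, extended to the lower half-plane by reflection. We write $z=k^2$ with $\Im(k)\geq0$, and $k=i\kappa$ on the imaginary axis. Asymptotic relations involving $\kappa$ refer to $\kappa\to+\infty$. The Wronskian is denoted by $W$. A $2\times2$ matrix $T$ acts on the Riemann sphere by
\begin{equation}
T\circ m=\frac{T_{2,1}+T_{2,2}m}{T_{1,1}+T_{1,2}m}.
\end{equation}

\section{Weyl--Titchmarsh Functions and Their Kernels}\label{s2}

In Sections \ref{s2}--\ref{s5} the index $s\in\bbN_0$ is finite and $\lambda_0>0$. The latter is achieved by adding a constant to all potentials.

For $V\in\cN^s(\Sigma)$ we put
\begin{equation}
m_\pm(z)=\psi_\pm'(z,0).
\end{equation}
Then $m_+$ and $-m_-$ are Herglotz functions, meromorphic on $\bbC$ and holomorphic on $\Omega$. Moreover, $m_->m_+$ on $(-\infty,\lambda_0)$, and
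\begin{equation}\label{2.2}
\sigma(H_V)=\{\lambda\in[\lambda_0,\infty)\,|\,m_+(\lambda)=m_-(\lambda)\},
\end{equation}
where common poles count as points of equality.

Let $\cA$ be the class of functions $F$, defined for $k=i\kappa$ with $\kappa$ large, for which there are $c\in\bbC$ and $f\in H^{s+1}_{\loc}([0,\infty))$ such that
\begin{equation}
F(i\kappa)=c+\int_0^b dt\,f(t)e^{-\kappa t}+O\big(e^{-b\kappa}\big)\ \text{ for every } b>0.
\end{equation}
The constant term $c$ and the \emph{kernel} $f$ are unique. Indeed, a tempered distribution supported in $[0,\infty)$ whose Laplace transform is $O(e^{-b\kappa})$ vanishes for $t<b$, by the Phragm\'en--Lindel\"of and Paley--Wiener theorems. Convergence in $\cA$ means convergence of $c$, and of $f$ in $H^{s+1}((0,b))$ for all $b$. Integration by parts gives
\begin{equation}\label{2.4}
F(i\kappa)=c+\sum_{j=0}^s f^{(j)}(0)\kappa^{-j-1}+o\big(\kappa^{-s-1}\big).
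\end{equation}
We denote by $\cA_0$ the subclass in which $c=f(0)=\cdots=f^{(s)}(0)=0$.

\begin{lemma}\label{l2.1}
$(i)$ The class $\cA$ is an algebra with continuous multiplication, and $\cA_0$ is an ideal in it. Elements with $c\neq0$ are invertible, and inversion is continuous.\\
$(ii)$ Functions holomorphic at $k=\infty$ belong to $\cA$. Uniform convergence on a fixed neighborhood of $\infty$ implies convergence in $\cA$.\\
$(iii)$ If $F\in\cA_0$ and $B$ is inner in $\bbC_+$, then $BF\in\cA_0$. If $B_j,B$ are inner and $B_j\to B$ a.e.\ on $\bbR$, then $B_jF\to BF$ in $\cA$.
\end{lemma}
\begin{proof}
Products correspond to convolutions of kernels, and
\[
(f*g)^{(s+1)}=f^{(s+1)}*g+\sum_{j=0}^s f^{(j)}(0)g^{(s-j)}.
\]
The kernel $g$ of the inverse of an element with $c=1$ solves the Volterra equation $g+f+f*g=0$. Together with \eqref{2.4} this gives $(i)$.

The kernel of $\sum_{j\geq0}c_j\kappa^{-j}$ is the entire function $\sum_{j\geq0}c_{j+1}t^j/j!$, which gives $(ii)$.

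For $(iii)$, fix $b$. On $[0,b]$ the kernel of $F$ agrees with some $f_b\in H^{s+1}(\bbR)$ supported in $[0,b+1]$. By the Paley--Wiener theorem, $B(k)\int dt\,f_b(t)e^{ikt}$ is the transform of a function in $H^{s+1}(\bbR)$ supported in $[0,\infty)$. On $[0,b]$ this function is the kernel of $BF$. The convergence statement follows from Plancherel's theorem and dominated convergence.
\end{proof}

The next result is a form of the local inverse spectral theory in \cite{Si99}, \cite{GS00}, \cite{Re03}. The function $2f'(2\,\cdot)$ is Simon's $A$-amplitude.

\begin{lemma}\label{l2.2}
Let $V\in\cN^s(\Sigma)$. Then $m_+/(ik)\in\cA$, with constant term $1$ and a kernel $f$ satisfying $f(0)=0$. In particular, $m_\pm=\pm ik+o(1)$ for $k=i\kappa$. If $V_j\in\cN^s(\Sigma)$ and $m_{+,j}/(ik)\to m_+/(ik)$ in $\cA$, then $V_j\to V$ in $H^s((0,b))$ for every $b>0$.
\end{lemma}
\begin{proof}
By \cite{Si99} and \cite{AMR07}, the required representation of $m_+/(ik)$ holds with $f(0)=0$ and
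\begin{equation}\label{2.5}
2f'(2y)=V(y)+2\int_0^y dx\,V(x)v(y-x,y),
\end{equation}
where $v$ solves the Volterra equation
\[
v(a,y)=-\frac12\int_a^y dx\,V(x)-\int_0^a da'\int_a^y dy'\,V(y'-a')v(a',y'),\quad 0\leq a\leq y.
\]
Suppose $V\in H^n_{\loc}$. Differentiating this equation shows that the derivatives of $v$ of order at most $n$ are continuous. Each derivative of order $n+1$ is a continuous function plus a linear combination of $V^{(n)}(a)$ and $V^{(n)}(y)$. All these continuous functions depend continuously on $V$. Hence the integral in \eqref{2.5} defines a continuous map from $H^n((0,b))$ to $H^{n+1}((0,b))$. In particular, $f\in H^{s+1}_{\loc}$. The asymptotics of $m_-$ follow by reflection.

By the same mapping property and induction, it suffices to prove $V_j\to V$ in $L^2((0,b))$. We use the Gel'fand--Levitan equation (cf.\ \cite[Ch.\ 2]{Le87}, \cite{Re03}),
\[
K(x,\cdot)=-(I+\cF_x)^{-1}F(x,\cdot),\qquad V(x)=2\frac{d}{dx}K(x,x).
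\]
Here $\cF_x$ is the operator in $L^2((0,x))$ with integral kernel
\[
F(x',y)=\tfrac12[f(|x'-y|)-f(x'+y)],
\]
and $I+\cF_x$ is positive definite, uniformly for $x\leq b$. If $f_j\to f$ in $H^1((0,2b))$, then $K_j\to K$ uniformly. Moreover,
\[
\partial_xK(x,\cdot)=-(I+\cF_x)^{-1}\big[\partial_xF(x,\cdot)+K(x,x)F(x,\cdot)\big],
\]
so that $\partial_xK_j(x,\cdot)\to\partial_xK(x,\cdot)$ in $L^2((0,x))$, uniformly in $x$. Differentiating
\[
K(x,x)=\tfrac12f(2x)-\int_0^x dy\,K(x,y)F(y,x)
\]
now yields $V_j\to V$ in $L^2((0,b))$.
\end{proof}

\section{Darboux Transformations as Linear Fractional Transformations}\label{s3}

For $\zeta,w\in\bbC$ we introduce
\begin{equation}\label{3.1}
L_{\zeta,w}(z)=\begin{bmatrix}-w&1\\ \zeta-z+w^2&-w\end{bmatrix},\qquad
L_{\zeta,w}\circ m=\frac{\zeta-z}{m-w}-w,
\end{equation}
and note that $\det(L_{\zeta,w}(z))=z-\zeta$. Given a pair $(m_+,m_-)$ and $\zeta\in\Omega$, put $w=m_\pm(\zeta)$. We define $\cD^\pm_\zeta(m_+,m_-)$ by applying to both components the matrix
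\begin{equation}\label{3.2}
L_{\zeta,w}\ \text{ if }\zeta\in\bbR,\qquad
L_{\ol\zeta,w'}L_{\zeta,w}\ \text{ if }\zeta\notin\bbR,
\end{equation}
where
\begin{equation}\label{3.3}
w'=(L_{\zeta,w}\circ m_\pm)(\ol\zeta)=-\frac{\Im(\zeta)}{\Im(w)}-w.
\end{equation}

\begin{lemma}\label{l3.1}
Let $V\in\cN^s(\Sigma)$, $\zeta\in\Omega$, and $\wti V=D^\pm_\zeta V$. Then $\wti V\in\cX^s$ and $\sigma(H_{\wti V})=\sigma(H_V)$. The Weyl--Titchmarsh functions of $\wti V$ are $\cD^\pm_\zeta(m_+,m_-)$.
\end{lemma}
\begin{proof}
By reflection it suffices to treat $D^-_\zeta$. The regularity of $\wti V$ is clear from \eqref{1.3}. Put $\phi=\psi_-(\zeta,\cdot)$. If $u$ is a solution at energy $z$, then $u'-(\phi'/\phi)u$ is a solution at energy $z$ for the potential $V-2(\ln\phi)''$. On Cauchy data at $0$ this map is $L_{\zeta,m_-(\zeta)}(z)$.

Let $\zeta$ be real, and let $A$ be the closure of $d/dx-\phi'/\phi$ on $C_0^\infty(\bbR)$. By essential self-adjointness,
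\[
H_V-\zeta=A^*A,\qquad H_{\wti V}-\zeta=AA^*.
\]
One has $\ker(A)=\{0\}$ since $\zeta\notin\sigma(H_V)$. Also $\ker(A^*)=\{0\}$, since $\phi\in L^2((-\infty,0))$ forces $1/\phi\notin L^2(\bbR)$. Thus the two operators are unitarily equivalent \cite{De78}. A Weyl--Titchmarsh solution, cut off away from its endpoint, belongs to the domain of $A$. Its image is therefore square integrable near that endpoint.

Let $\zeta$ be nonreal, and put $J(x)=\int_{-\infty}^x|\phi|^2$. The first step maps $\ol\phi$ to $(\zeta-\ol\zeta)J/\phi$. A second step with this solution produces the potential $\wti V$. Altogether, $u$ is mapped to
\begin{equation}\label{3.4}
(\zeta-z)u-\big(\ol\phi/J\big)W(\phi,u).
\end{equation}
For $u=\psi_-(z,\cdot)$ this equals $(\zeta-z)Uu$, where
\[
(Uu)(x)=u(x)-\frac{\ol{\phi(x)}}{J(x)}\int_{-\infty}^x\phi u.
\]
Since $J(+\infty)=\infty$, the substitution $u=\ol\phi\,g(J)$ turns $U$ into $g\mapsto g-t^{-1}\int_0^tg$, which is unitary on $L^2((0,\infty))$. Thus $U$ maps the eigenbasis of $H_V$ to an orthonormal basis of solutions for $\wti V$ with the same energies. It follows that $UH_VU^{-1}$ extends $-d^2/dx^2+\wti V$ on $C_0^\infty(\bbR)$, and hence equals $H_{\wti V}$. Finally, $U$ is bounded and $\ol\phi/J\in L^2((0,\infty))$. So \eqref{3.4} is square integrable near $\pm\infty$ for $u=\psi_\pm(z,\cdot)$.
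\end{proof}

\begin{lemma}\label{l3.2}
For $V\in\cN^s(\Sigma)$, the orbit $\cO(V)$ is arcwise connected in $\cX^s$. If $V$ is smooth, it is arcwise connected in $\cX^\infty$.
\end{lemma}
\begin{proof}
It suffices to join $D^-_\zeta V$ to $V$ within $\cO(V)$. The second line of \eqref{1.3} depends continuously on $\zeta\in\Omega$. For real $\zeta$ it equals $D^-_\zeta D^-_\zeta V$, because $J/\phi$ is the left Weyl--Titchmarsh solution for $D_\zeta^-V$ at $\zeta$. We may thus assume that $\zeta$ is real. The first line of \eqref{1.3} is continuous in $\zeta$, and it remains to show that $D^-_{-\kappa^2}V\to V$ as $\kappa\to\infty$.

Write $\phi'/\phi=\kappa+v$. Then $D^-_{-\kappa^2}V=V-2v'$ and $v'+2\kappa v=V-v^2$, so that
\begin{equation}\label{3.5}
v(x)=e^{-2\kappa(x-a)}v(a)+\int_a^x dy\,e^{-2\kappa(x-y)}\big[V(y)-v(y)^2\big].
\end{equation}
By Lemma \ref{l2.2}, applied at the point $a$, one has $v(a)\to0$. Then \eqref{3.5} gives $v\to0$ uniformly on every interval $[a,b]$.

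Now insert \eqref{3.5} into $v'=V-v^2-2\kappa v$, and note that $2\kappa e^{-2\kappa x}$, $x>0$, is an approximate identity. If $v^2\to0$ in $H^j_{\loc}$ for some $j\leq s$, it follows that $v'\to0$ in $H^j_{\loc}$. Induction on $j$ completes the proof. The paths do not depend on $s$, which gives the last assertion.
\end{proof}

We will need limits in which the left half-line degenerates. By a \emph{state} we mean a pair $(m_+,m_-)$ such that
\begin{itemize}
\item $m_+$ is a Herglotz function with $m_+/(ik)\in\cA$;
\item $-m_-$ is a Herglotz function, a real constant, or identically $\infty$.
\end{itemize}
A sequence of states converges if both components converge pointwise on $\bbC_+$, in the Riemann sphere, and $m_+/(ik)$ converges in $\cA$. By Montel's theorem this convergence is metrizable, and it suffices to check the pointwise convergence on a nonempty open set. For $V\in\cN^s(\Sigma)$ we define
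\begin{equation}
\cC(V)=\text{the closure of the set of states of the potentials in }\cO(V).
\end{equation}

Every state in $\cC(V)$ satisfies $m_+=ik+o(1)$ for $k=i\kappa$. The representing measures of all Herglotz functions involved are supported in $[\lambda_0,\infty)$. Hence finite limits are holomorphic on $\Omega$, and the convergence to them is locally uniform there. If $m_-\not\equiv\infty$, then $m_--m_+$ is nonnegative and strictly decreasing on $(-\infty,\lambda_0)$. It is therefore positive there.

\begin{lemma}\label{l3.3}
Let $(m_+,m_-)\in\cC(V)$ and $\zeta\in\Omega$. Then $\cD^+_\zeta(m_+,m_-)\in\cC(V)$. The same holds for $\cD^-_\zeta$ if $\zeta$ is real and $m_-\not\equiv\infty$, or if $m_-$ is nonconstant.
\end{lemma}
\begin{proof}
Approximate $(m_+,m_-)$ by states of potentials in $\cO(V)$, and apply Lemma \ref{l3.1}. Under the stated assumptions the numbers $w$ and $w'$ in \eqref{3.2} converge to finite limits. Thus the transformed functions converge away from $\zeta$ and $\ol\zeta$. With $Z=m_+/(ik)$ one has
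\[
\frac{L_{\zeta,w}\circ m_+}{ik}=\frac{1-\zeta/k^2}{Z-w/(ik)}-\frac{w}{ik},
\]
so the convergence in $\cA$ follows from Lemma \ref{l2.1}.
\end{proof}

States of the form $(m,\infty)$ will be called \emph{Dirichlet states}.

\begin{lemma}\label{l3.4}
Suppose that $(m_+,m_-)\in\cC(V)$, that $m_+$ is meromorphic on $\bbC$, and that $m_-$ is rational. Then finitely many applications of $\cD^-_0$ produce a Dirichlet state $(m,\infty)\in\cC(V)$. The poles of $m$ are the points of $[\lambda_0,\infty)$ at which $m_+=m_-$. The same number of applications of $\cD_0^+$ leads from $(m,\infty)$ back to $(m_+,m_-)$.
\end{lemma}
\begin{proof}
Write $m_-(z)=c-\beta z+\sum_{j=1}^dp_j/(z-\nu_j)$ with $\beta\geq0$, $p_j>0$, and $\nu_j\geq\lambda_0$. Put $w=m_-(0)$. Then
\[
L_{0,w}\circ m_-=\bigg[\beta+\sum_{j=1}^d\frac{p_j}{\nu_j(\nu_j-z)}\bigg]^{-1}-w.
\]
If $\beta=d=0$, this is $\infty$. Otherwise, count finite poles twice and a pole at infinity once; this count decreases by one. So a Dirichlet state is reached after finitely many steps, and it lies in $\cC(V)$ by Lemma \ref{l3.3}.

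The matrices $L_{0,w}(z)$ are invertible for $z\geq\lambda_0$, so the points of equality of the two components do not change. Since $m_+(0)\neq w$, one has $(L_{0,w}\circ m_+)(0)=-w$. Thus $\cD_0^+$ acts on the new state by $L_{0,-w}$, and $L_{0,-w}\circ(L_{0,w}\circ m_\pm)=m_\pm$.
\end{proof}

\section{Boundary Data Maps and Inner Functions}\label{s4}

In this section we fix $V\in\cN^s(\Sigma)$ and approximate its state by states to which Lemma \ref{l3.4} applies.

Let $f$ be the kernel of $m_+/(ik)$, and define
\begin{equation}\label{4.1}
\mu(k)=ik\bigg[1+\sum_{j=1}^sf^{(j)}(0)(-ik)^{-j-1}+a(-ik)^{-s-2}\bigg].
\end{equation}
We choose $a\in\bbR$ so that $m_-(-\kappa^2)-\mu(-i\kappa)$ does not decay exponentially. This excludes at most one value of $a$. Note that $\mu(k)=ik+O(1/k)$, and that $\mu(-k)=\ol{\mu(k)}$ for real $k$. We introduce
\begin{equation}\label{4.2}
\Theta_+(k)=\frac{m_+(k^2)-\mu(k)}{m_+(k^2)-\mu(-k)},\qquad
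\Theta_-(k)=\frac{m_-(k^2)-\mu(-k)}{m_-(k^2)-\mu(k)}.
\end{equation}
Up to normalization, these are the maps \eqref{1.6} in which $-\cot(\theta)$ and $-\cot(\theta')$ take the two values $\mu(\pm k)$. By \eqref{2.4}, \eqref{4.1}, and Lemma \ref{l2.1},
\begin{equation}\label{4.3}
\Theta_+\in\cA_0.
\end{equation}

Next we factor $\Theta_-$. Put $Z_-=-m_-/(ik)$. The Herglotz representation of $-m_-$ reads
\[
Z_-(k)=-\frac{m_-(0)}{ik}+\int\frac{d\rho_-(\lambda)}{\lambda}\,\frac{-ik}{\lambda-k^2},
\]
and the integrand has positive real part for $k\in\bbC_+$. So we can fix $r>0$ such that, for $|k|\geq r/2$,
\[
\big|\mu(k)/(ik)-1\big|\leq1/4,\quad\text{and}\quad \Re(Z_-(k))\geq-1/4\ \text{ if }k\in\bbC_+.
\]
Since
\[
\Theta_-(k)=\frac{Z_-(k)-\mu(-k)/(-ik)}{Z_-(k)+\mu(k)/(ik)},
\]
the function $\Theta_-$ is bounded for $k\in\bbC_+$, $|k|\geq r/2$. It is meromorphic on $\bbC$ and unimodular on $\bbR$. After multiplication by a finite Blaschke product it is therefore a meromorphic inner function.

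Such a function is a Blaschke product times a constant multiple of $e^{i\tau k}$, $\tau\geq0$. Our choice of $a$ forces $\tau=0$. Consequently, the zeros $\omega$ of $\Theta_-$ in $\bbC_+$, repeated according to multiplicity, have no finite accumulation point and satisfy $\sum_\omega|\Im(1/\omega)|<\infty$. They are symmetric under $\omega\mapsto-\ol\omega$. For $r<N<M\leq\infty$, put
\begin{equation}
\cZ_{N,M}=\{\omega\,|\,N<|\omega|\leq M\},\qquad
B_{N,M}(k)=\prod_{\omega\in\cZ_{N,M}}\frac{1-k/\omega}{1-k/\ol\omega}.
\end{equation}
Then $B_{N,M}(-k)=1/B_{N,M}(k)$, and
\begin{equation}\label{4.5}
\Theta_-/B_{N,\infty}\ \text{ is a rational function of } k.
\end{equation}
Moreover, $B_{N,M}\to B_{N,\infty}$ as $M\to\infty$, locally uniformly away from the poles. As $N\to\infty$, one has $B_{N,M}\to1$ locally uniformly on $\bbC$, uniformly in $M$.

\begin{theorem}\label{t4.1}
Let $V\in\cN^s(\Sigma)$. For all large $N$ there is a state $(m_+^N,m_-^N)\in\cC(V)$ with the following properties:\\
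$(i)$ $m_+^N$ is meromorphic on $\bbC$, and $m_-^N$ is rational.\\
$(ii)$ The set of points in $[\lambda_0,\infty)$ at which $m_+^N=m_-^N$ is $\sigma(H_V)$.\\
$(iii)$ $(m_+^N,m_-^N)\to(m_+,m_-)$ as $N\to\infty$.
\end{theorem}
\begin{proof}
We abbreviate $B=B_{N,M}$. The idea is to replace $(\Theta_+,\Theta_-)$ by $(B\Theta_+,\Theta_-/B)$. Since \eqref{4.2} degenerates at some small values of $k$, this operation first has to be corrected.

\emph{Step 1: The correction.} Put
\begin{equation}
R(k)=\begin{bmatrix}\mu(k)&-1\\ \mu(-k)&-1\end{bmatrix},\qquad
G(z)=R(k)^{-1}\diag\big(B(k)^{1/2},B(k)^{-1/2}\big)R(k).
\end{equation}
Here $R(k)$ is invertible for $|k|\geq r/2$, and $B^{1/2}$ is the branch close to $1$. The right-hand side defining $G$ is even in $k$. For large $N$, the matrix $G$ is holomorphic in $r/2<|k|<2r$, has determinant one, and satisfies $G(\ol z)=\ol{G(z)}$. It tends to $I_2$ as $N\to\infty$, uniformly in $M$.

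Hence there is a factorization
\begin{equation}\label{4.7}
S(z)G(z)=G_0(z),\quad |z|=r^2,
\end{equation}
with $S$ holomorphic in $|z|>r^2$, $S(\infty)=I_2$, and $G_0$ holomorphic in $|z|<r^2$. To obtain it, let $\Pi$ be the projection onto negative powers of $z$ in the Wiener algebra of the circle, and solve
\[
S-I_2+\Pi\big[(S-I_2)(G-I_2)\big]=-\Pi G
\]
by a Neumann series. The factors depend continuously on $G$, and they tend to $I_2$ as $N\to\infty$. They are real on the real axis by uniqueness, and they have determinant one by Liouville's theorem.

Define $\widehat m_\pm=G_0\circ m_\pm$ for $|z|\leq r^2$. By \eqref{4.2} and \eqref{4.7}, these functions continue meromorphically to $|z|>r^2$ as
\begin{equation}\label{4.8}
\widehat m_+=S\circ\frac{\mu(k)-\mu(-k)B\Theta_+}{1-B\Theta_+},\qquad
\widehat m_-=S\circ\frac{\mu(-k)-\mu(k)\Theta_-/B}{1-\Theta_-/B}.
\end{equation}
For $m=ikZ$ one has
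\[
\frac{S\circ m}{ik}=\frac{S_{2,1}/(ik)+S_{2,2}Z}{S_{1,1}+ikS_{1,2}Z},
\]
and the four coefficients are holomorphic at $k=\infty$, with values $0,1,1,0$ there. By \eqref{4.3} and Lemma \ref{l2.1}, it follows that $\widehat m_+/(ik)\in\cA$, with constant term $1$. Let $h\in\bbR$ be the value of its kernel at $0$, and put
\begin{equation}
m_\pm^{N,M}=\widehat m_\pm+h.
\end{equation}
Then $m_+^{N,M}=ik+o(1)$ for $k=i\kappa$. Lemma \ref{l2.1}, in particular part $(iii)$, also yields
\begin{equation}\label{4.10}
m_\pm^{N,M}\underset{M\to\infty}{\longrightarrow}m_\pm^{N,\infty},\qquad
m_\pm^{N,\infty}\underset{N\to\infty}{\longrightarrow}m_\pm.
\end{equation}
These limits hold pointwise for nonreal $z$ with $|z|<r^2$, and for the upper sign they also hold in $\cA$ after division by $ik$.

\emph{Step 2: For $M<\infty$, the pair $(m_+^{N,M},m_-^{N,M})$ is the state of a potential in $\cO(V)$.} Put
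\[
d(k)=\prod_{\omega\in\cZ_{N,M}}(1-k/\omega),\qquad P(z)=d(k)d(-k).
\]
By symmetry of the zeros, $B(k)=d(k)/d(-k)$. Define
\[
T(z)=\begin{cases}
S(z)R(k)^{-1}\diag(d(k),d(-k))R(k), & |z|\geq r^2,\\
P(z)^{1/2}G_0(z), & |z|\leq r^2.
\end{cases}
\]
By \eqref{4.7}, $T$ is entire. It grows polynomially, so it is a polynomial, and $\det(T)=P$, $T\circ m_\pm=\widehat m_\pm$. Let $\Psi=(1,m_-)^\top$. Then $R\Psi$ is a multiple of $(1,\Theta_-)^\top$, and $\Theta_-/d$ is holomorphic at each $\omega\in\cZ_{N,M}$. Hence $T\Psi/P$ is holomorphic at the zeros $\omega^2\in\Omega$ of $P$.

Now apply to $V$ the transformation $D^-_{\omega^2}$, once for each purely imaginary $\omega\in\cZ_{N,M}$ and once for each remaining pair $\{\omega,-\ol\omega\}$. Let $\wti V\in\cO(V)$ be the result, and let $\wti T$ be the product of the corresponding matrices \eqref{3.2}. Then $\det(\wti T)$ is a constant multiple of $P$. Each factor $L_{\zeta,w}$ annihilates, at $z=\zeta$, the Cauchy data of the current left solution. By induction, $\wti T\Psi/P$ is also holomorphic at the zeros of $P$.

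Near such a zero, both $T$ and $\wti T$ are therefore of the form
\[
Y(z)\diag(P(z),1)\begin{bmatrix}1&0\\ m_-(z)&1\end{bmatrix}^{-1}
\]
with $Y$ holomorphic and invertible. It follows that $X=\wti TT^{-1}$ is a polynomial matrix with constant nonzero determinant.

The Weyl--Titchmarsh functions of $\wti V$ are $\wti m_\pm=X\circ\widehat m_\pm$. For $k=i\kappa$ one has $\wti m_\pm=\pm ik+o(1)$ by Lemma \ref{l2.2}. Also $\widehat m_\pm=\pm ik+O(1)$ by \eqref{4.8}, because $\Theta_\pm=o(1/\kappa)$ and $|B|\to1$. Consequently,
\[
(X_{1,1}+X_{1,2}\widehat m_+)(X_{1,1}+X_{1,2}\widehat m_-)
=\det(X)\,\frac{\widehat m_+-\widehat m_-}{\wti m_+-\wti m_-}\longrightarrow\det(X).
\]
The term $X_{1,1}$ grows like an even power of $\kappa$, and $X_{1,2}\widehat m_\pm$ like an odd power, so their leading terms cannot cancel. Hence $X_{1,2}=0$. Then $X_{1,1}$ and $X_{2,2}$ are constant, and the last display shows that they are equal. Thus $\wti m_\pm-\widehat m_\pm=X_{2,1}/X_{1,1}$ is a bounded polynomial, that is, a constant. The normalization $\wti m_+=ik+o(1)$ identifies this constant as $h$.

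\emph{Step 3: Passage to the limit.} Put $m_\pm^N=m_\pm^{N,\infty}$. By Step 2 and \eqref{4.10}, one has $(m_+^N,m_-^N)\in\cC(V)$, and $(iii)$ holds.

Both functions are meromorphic on $\bbC$. By \eqref{4.5} and \eqref{4.8}, $m_-^N$ is meromorphic at infinity as well, which proves $(i)$.

For real $z\geq\lambda_0$, the values $\widehat m_\pm(z)$ are the images of $m_\pm(z)$ under one and the same invertible matrix. This matrix is $G_0$ if $z\leq r^2$, and $SR^{-1}\diag(B,1)R$ if $z>r^2$. So $(ii)$ follows from \eqref{2.2}.
\end{proof}

\begin{remark}
No smallness or regularity of the discarded left half-line enters the estimates. The only analytic inputs are \eqref{4.3} and the bound $|B|\leq1$. The terms of $\mu$ beyond $ik$ serve to secure \eqref{4.3} for $s\geq1$ and to exclude the factor $e^{i\tau k}$.
\end{remark}

\section{Dirichlet States and Spectral Measures}\label{s5}

We now consider meromorphic Herglotz functions $m$ with
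\begin{equation}\label{5.1}
\text{all poles in }\Sigma,\qquad m/(ik)\in\cA,\qquad m=ik+o(1)\ \text{ for }k=i\kappa.
\end{equation}
Each of them has the form
\begin{equation}\label{5.2}
m(z)=m(0)+\int d\rho(\lambda)\bigg(\frac1{\lambda-z}-\frac1\lambda\bigg),
\end{equation}
where $\rho$ is supported in $\Sigma$ and $\int d\rho(\lambda)\,\lambda^{-2}<\infty$. By \eqref{5.1}, $m$ is determined by $\rho$.

\begin{lemma}\label{l5.1}
Suppose that $m$ satisfies \eqref{5.1} and that $(m,\infty)\in\cC(V)$.\\
$(i)$ Let $Q$ be a quotient of monic real polynomials of equal degree without real zeros. Then $\cC(V)$ contains the Dirichlet state with measure $Q\rho$. Its first component is $Qm$ plus a real rational function of $z$ vanishing at infinity.\\
$(ii)$ The set $\cC(V)$ contains every Dirichlet state obtained by multiplying finitely many masses of $\rho$ by nonnegative constants.
\end{lemma}
\begin{proof}
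For $(i)$ it suffices to treat
\[
Q(z)=\frac{(z-\zeta')(z-\ol{\zeta'})}{(z-\zeta)(z-\ol\zeta)},\quad \zeta,\zeta'\in\bbC_+.
\]
Apply $\cD^+_\zeta$ and then $\cD^-_{\zeta'}$. By \eqref{3.1} and \eqref{3.3}, the four matrices involved turn the second component $\infty$ successively into a constant, a nonconstant linear function, a constant, and $\infty$. By Lemma \ref{l3.3}, the result is a Dirichlet state in $\cC(V)$.

The product $T$ of the four matrices thus satisfies $T_{1,2}=0$, and $T_{1,1}T_{2,2}=\det(T)$ has the zeros $\zeta,\ol\zeta,\zeta',\ol{\zeta'}$. As in Step 2 above, $T(0,1)^\top$, and hence $T_{2,2}$, is divisible by $(z-\zeta')(z-\ol{\zeta'})$. The new first component is
\[
T\circ m=(T_{2,2}/T_{1,1})\,m+T_{2,1}/T_{1,1}.
\]
Since it equals $ik+o(1)$, comparison of odd and even powers of $\kappa$ shows that $T_{2,2}/T_{1,1}\to1$ and $T_{2,1}/T_{1,1}\to0$. Hence $T_{2,2}/T_{1,1}=Q$. As $T\circ m$ is a Herglotz function, $-T_{2,1}/T_{1,1}$ is the sum of the principal parts of $Qm$ at $\zeta$ and $\ol\zeta$. This proves $(i)$.

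For $(ii)$, let $c>0$, and take $\zeta=\lambda_n+i\varepsilon$, $\zeta'=\lambda_n+ic^{1/2}\varepsilon$. The function obtained in $(i)$ is
\[
m(z)+\frac{(c-1)\varepsilon^2m(z)}{(z-\lambda_n)^2+\varepsilon^2}
-\sum_\pm\frac{(c-1)\varepsilon\,m(\lambda_n\pm i\varepsilon)}{\pm2i\,(z-\lambda_n\mp i\varepsilon)}.
\]
As $\varepsilon\downarrow0$, one has $\varepsilon\,m(\lambda_n\pm i\varepsilon)\to\pm i\rho(\{\lambda_n\})$. By Lemma \ref{l2.1}, the corresponding states converge to the Dirichlet state with first component
\[
m(z)+(c-1)\rho(\{\lambda_n\})/(\lambda_n-z).
\]
This multiplies the mass at $\lambda_n$ by $c$. The case $c=0$ follows by a further limit, and iteration proves $(ii)$.
\end{proof}

\begin{theorem}\label{t5.2}
Suppose that $m$ and $\wti m$ satisfy \eqref{5.1}, and that every point of $\Sigma$ is a pole of $m$. If $(m,\infty)\in\cC(V)$, then $(\wti m,\infty)\in\cC(V)$.
\end{theorem}
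\begin{proof}
Let $f,\wti f$ be the kernels of $m/(ik)$, $\wti m/(ik)$, and let $\rho,\wti\rho$ be the two measures. We first arrange that
\begin{equation}\label{5.3}
f^{(j)}(0)=\wti f^{(j)}(0)\ \text{ for all odd } j\leq s.
\end{equation}
These numbers are the coefficients of the even powers of $\kappa$ in \eqref{2.4}. The operation in Lemma \ref{l5.1}\,$(i)$ multiplies the even part of the expansion of $m/(ik)$ by $Q(-\kappa^2)$. Take
\[
Q(z)=\frac{p(z)^2+1}{z^{2n}+1},
\]
where $p$ is a monic real polynomial of degree $n$. Then the coefficients of $z^{-1},\dots,z^{-n}$ in the expansion of $Q$ at infinity can be prescribed freely. Thus we may assume \eqref{5.3}, and the poles of $m$ are unchanged.

Put $\nu=\wti\rho-\rho$ and $c=\wti m(0)-m(0)$. By \eqref{5.2},
\[
\frac{\wti m-m}{ik}\bigg|_{k=i\kappa}=-\frac c\kappa+\int\frac{d\nu(\lambda)}{\lambda}\,\frac{\kappa}{\lambda+\kappa^2}.
\]
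The last integral is the Laplace transform of the tempered distribution
\[
\int\frac{d\nu(\lambda)}{\lambda}\,\mathbf 1_{t>0}\cos\big(\lambda^{1/2}t\big).
\]
By uniqueness of kernels, this distribution equals $(\wti f-f+c)\mathbf 1_{t>0}$. Adding its reflection, one obtains
\begin{equation}
g(t):=\int\frac{d\nu(\lambda)}{\lambda}\cos\big(\lambda^{1/2}t\big)=\wti f(|t|)-f(|t|)+c
\end{equation}
as tempered distributions on $\bbR$. By \eqref{5.3}, $g\in H^{s+1}_{\loc}(\bbR)$, and $g(0)=c$.

Choose an even $\chi\in C_0^\infty(\bbR)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Put
\[
d\nu_j(\lambda)=\chi\big(\lambda^{1/2}/j\big)d\nu(\lambda),\qquad
m_j(z)=m(z)+\int\frac{d\nu_j(\lambda)}{\lambda-z}.
\]
The measure $\rho+\nu_j$ is a pointwise convex combination of $\rho$ and $\wti\rho$, and it differs from $\rho$ at finitely many points. Since $\rho$ charges every point of $\Sigma$, Lemma \ref{l5.1}\,$(ii)$ gives $(m_j,\infty)\in\cC(V)$.

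The kernel of $m_j/(ik)$ is $f+g_j-g_j(0)$, where
\[
g_j(t)=\int\frac{d\nu_j(\lambda)}{\lambda}\cos\big(\lambda^{1/2}t\big).
\]
This is the convolution of the tempered distribution $g$ with a Schwartz approximate identity. Therefore $g_j\to g$ in $H^{s+1}_{\loc}(\bbR)$. In particular, $g_j(0)\to c$, and $m_j/(ik)\to\wti m/(ik)$ in $\cA$. Finally,
\[
m_j(z)=m(z)+g_j(0)+\int d\nu_j(\lambda)\bigg(\frac1{\lambda-z}-\frac1\lambda\bigg)\longrightarrow\wti m(z),\quad z\in\bbC_+.
\]
Since $\cC(V)$ is closed, the proof is complete.
\end{proof}

\section{Density of Orbits and Connectedness}\label{s6}

We can now prove the principal result.

\begin{theorem}\label{t6.1}
Let $s\in\bbN_0\cup\{\infty\}$ and $V_0\in\cM^s(\Sigma)$. Then $\cO(V_0)$ is an arcwise connected subset of $\cM^s(\Sigma)$, and its closure in $\cX^s$ is $\cN^s(\Sigma)$. In particular, $\cM^s(\Sigma)$ and $\cN^s(\Sigma)$ are connected, and every path component of $\cM^s(\Sigma)$ is dense in $\cM^s(\Sigma)$.
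\end{theorem}
\begin{proof}
The first assertion is contained in Lemmas \ref{l3.1} and \ref{l3.2}.

Suppose that $V_j\in\cO(V_0)$ and $V_j\to V$ in $\cX^s$. Then $H_{V_j}u\to-u''+Vu$ for all $u\in C_0^\infty(\bbR)$. The limit operator is bounded from below by $\lambda_0$, so $C_0^\infty(\bbR)$ is a core for $H_V$. Hence $H_{V_j}\to H_V$ in the strong resolvent sense, and $\sigma(H_V)\subseteq\Sigma$.

Conversely, let $V_1\in\cN^s(\Sigma)$, and assume first that $s<\infty$. Theorem \ref{t4.1} and Lemma \ref{l3.4}, applied to $V_0$, give a Dirichlet state $(m,\infty)\in\cC(V_0)$ such that the set of poles of $m$ is $\Sigma$.

Applied to $V_1$, the same results give states $(m_+^N,m_-^N)$ that converge to the state of $V_1$. Each of them is obtained by finitely many applications of $\cD_0^+$ from a Dirichlet state $(\wti m^N,\infty)$, where $\wti m^N$ satisfies \eqref{5.1}. By Theorem \ref{t5.2}, $(\wti m^N,\infty)\in\cC(V_0)$. By Lemma \ref{l3.3}, $(m_+^N,m_-^N)\in\cC(V_0)$. Letting $N\to\infty$, one concludes that the state of $V_1$ belongs to $\cC(V_0)$.

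Lemma \ref{l2.2} now provides $V_j\in\cO(V_0)$ with $V_j\to V_1$ in $H^s((0,b))$ for every $b>0$. The transformations \eqref{1.3} commute with translations, so the reference point $0$ may be replaced by $-b$. Hence $V_1$ can be approximated by elements of $\cO(V_0)$ in $H^s((-b,b))$, for every $b$. This means that $V_1\in\ol{\cO(V_0)}$. If $s=\infty$, apply this conclusion for every finite $s$; the orbit itself does not depend on $s$.

Finally, every set lying between a connected set and its closure is connected. The path component of $V_0$ contains $\cO(V_0)$, and $V_0\in\cM^s(\Sigma)$ was arbitrary.
\end{proof}

\begin{corollary}\label{c6.2}
Let $s\in\bbN_0\cup\{\infty\}$ and $\Sigma=\{1,3,5,\dots\}$. Then the isospectral set $\cM^s(\Sigma)$ of the harmonic oscillator is connected. The real analytic potentials \eqref{1.5} belong to it, and their closure in $\cX^s$ is $\cN^s(\Sigma)$.
\end{corollary}
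\begin{proof}
Take $V_0(x)=x^2$. Then $\psi_\pm(\zeta,x)$ is a multiple of $\mathsf D_{(\zeta-1)/2}(\pm2^{1/2}x)$. By Crum's formula \cite{Cr55}, the potentials \eqref{1.5} are the elements of $\cO(V_0)$ built with distinct nodes.

The proof of Lemma \ref{l3.3} shows that the state of an iterated transform, at any reference point, depends continuously on its real nodes and on its nonreal nodes. By Lemma \ref{l2.2}, so does the potential. Hence the elements with distinct nodes are dense in $\cO(V_0)$, and Theorem \ref{t6.1} applies.
\end{proof}

\begin{remark}
The sets $\cM^s(\Sigma)$ remain connected in every coarser topology. In particular, the smooth potentials isospectral to $x^2$ form a connected subset of $L^1_{\loc}(\bbR)$.
\end{remark}

\section{A Short Outlook}\label{s7}

Two refinements of Theorem \ref{t6.1} are not proved here.

The first is arcwise connectedness of all of $\cM^s(\Sigma)$. Moving a single Blaschke factor with a large zero changes the potential only slightly on compact subsets of the right half-line. However, we have no comparable bound along the path in Lemma \ref{l3.2} that realizes this move. Such a bound would be needed to join the approximating potentials into a convergent arc.

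The second is the class $L^1_{\loc}(\bbR)$ used on the half-line in \cite{GS04}. Here the obstacle is Lemma \ref{l2.1}\,$(iii)$, which relies on Plancherel's theorem. Multiplication by an inner function need not be bounded on integrable kernels.

\end{document}
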